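\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title[A short proof of the integral Zariski decomposition]{A short proof of the integral Zariski decomposition on normal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Enokizono's theorem that a pseudo-effective $\R$-divisor on a normal surface has a unique integral Zariski decomposition. The proof covers the relative case, over any field and in the analytic category. The classical Zariski decomposition is neither used nor constructed. Pseudo-effectivity enters only once, through the closedness of a finitely generated cone.
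\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The following theorem was proved for effective divisors by Zariski \cite{Zar} in 1962, and in general by Fujita \cite{Fuj} in 1979.

\begin{theorem}[Zariski decomposition]\label{classical}
A pseudo-effective $\Q$-divisor $D$ on a smooth projective surface is in exactly one way a sum $P+N$ of $\Q$-divisors such that

\smallskip\noindent
$(\mathrm{i})$ $P$ is nef;

\smallskip\noindent
$(\mathrm{ii})$ $N$ is effective, and is zero or negative definite;

\smallskip\noindent
$(\mathrm{iii})$ $PC=0$ for every component $C$ of $N$.
\end{theorem}

Denominators may appear in $P$ and $N$ even when $D$ has none. In 2020, Enokizono \cite{Eno} found a counterpart with integer coefficients, from which he derived vanishing, Reider-type and extension theorems.

\begin{theorem}[Integral Zariski decomposition]\label{intro}
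A pseudo-effective $\Z$-divisor $D$ on a normal complete surface is in exactly one way a sum $P_{\Z}+N_{\Z}$ of $\Z$-divisors such that

\smallskip\noindent
$(\mathrm{i})$ $P_{\Z}$ is $\Z$-positive;

\smallskip\noindent
$(\mathrm{ii})$ $N_{\Z}$ is effective, and is zero or negative definite;

\smallskip\noindent
$(\mathrm{iii})$ $P_{\Z}C\le 0$ for every component $C$ of $N_{\Z}$.
\end{theorem}

Condition (i) means that every negative definite $\Z$-divisor $B>0$ has a component $C$ with $(P_{\Z}-B)C>0$. The purpose of this note is to give a one-page proof of this theorem in its general form \cite[Theorem~3.5]{Eno}, which allows $\R$-divisors and a base variety (see Theorem~\ref{main}).

\subsection{Earlier proofs}
The only proof that we know of is the original one, which the recent papers \cite{YeZh} and \cite{EnMo} quote. It begins by establishing Theorem~\ref{classical} in the relative setting. A maximal real negative part is obtained from Zorn's lemma and compactness. Its complement is shown to be pseudo-effective by a limit argument, and then to be nef by a trichotomy of Perron--Frobenius type \cite[Lemmas~3.7--3.9 and A.12]{Eno}. The integral candidates for $N_{\Z}$ are then bounded by $N$ and shown to be closed under taking maxima, and the greatest one is chosen \cite[Lemmas~3.12 and 3.13]{Eno}. The algorithm in \cite[Remark~3.17]{Eno}, which has a precursor in \cite{Miy}, also starts from $N$.

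One could construct $N$ by Fujita's iteration instead (\cite{Fuj}, see also \cite{Laf}). One must then prove that each step preserves both the pseudo-effectivity of the remainder and the negative definiteness of the support. Bauer's short proof \cite{Bau} needs no iteration, but it works among the subdivisors of $D$ and assumes that $D$ is effective.

\subsection{Method of proof}
Our starting point is that, on finitely many curves $C_1,\dots,C_r$, a pseudo-effective divisor $D$ behaves like an effective one: there is $E\ge 0$ with $(D-E)C_i\ge 0$ for all $i$. Indeed, this condition says that the vector $(DC_i)_i$ lies in a certain finitely generated cone, and such a cone is closed.

The questions that arise in constructing $N_{\Z}$ involve only finitely many curves at a time, so these divisors $E$ can take the place of $N$. We therefore need no nef part of $D$, no orthogonality, no maximization over real divisors, and no proof that a remainder stays pseudo-effective. Uniqueness comes directly from the definitions, so closure under maxima is not needed either.

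The closed cone argument and these two shortcuts are the contribution of this note. The other ingredients are known, and we prove them again.
\begin{itemize}
\item Lemma~\ref{compare}~(a) is the usual negativity argument (cf.\ \cite{Zar}, \cite[Lemma~3.6]{Eno}).
\item In Lemma~\ref{local}, negative definiteness is obtained by removing a nef divisor. This idea is Bauer's \cite{Bau} (see also \cite[Lemma~4.2]{BCK}). We get the nef divisor from an eigenvector, as in \cite[Lemma~A.12]{Eno}, and shorten the step by the familiar device of taking the positive part.
\item The statement of Lemma~\ref{local} is a weak form of the Zariski decomposition with support in a cycle, which Laface \cite{Laf} deduced from Fujita's lemmas on smooth projective surfaces.
\item The use of a maximal candidate, and the sign check that ends our proof, follow \cite[Lemma~3.13]{Eno}.
\end{itemize}

\subsection{Structure of the paper}
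Section~\ref{sec:notations} describes the setting and lists the three standard facts that we use. The whole proof is in Section~\ref{sec:main}. Appendix~\ref{sec:app} recalls why the two geometric facts hold on a normal surface.

\section{Notations}\label{sec:notations}

The setting is that of \cite{Eno}.

\begin{itemize}
\item
We fix a normal surface $X$ and a proper surjective morphism $f\colon X\to Y$ onto a variety, either over an arbitrary field or in the complex analytic category. In the analytic case, $f$ is assumed to extend to a morphism $\overline{X}\to\overline{Y}$ of the same kind with $Y$ open and relatively compact in $\overline{Y}$. This includes the case of compact $Y$.

\item
Divisors are Weil divisors, and a \emph{component} is a prime component. An $\R$-divisor is \emph{$f$-exceptional} if $f$ contracts all of its components to points.

\item
For $\R$-divisors $D$ and $B$ with $B$ $f$-exceptional, $DB$ denotes Mumford's intersection number. It is bilinear, and it is symmetric on $f$-exceptional divisors.

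\item
Let $B\ge 0$ be an $f$-exceptional $\R$-divisor. We say that $D$ is \emph{nef over $B$} if $DC\ge 0$ for all components $C$ of $B$. We call $B$ \emph{negative definite} if the intersection matrix of its components is so, and we count $B=0$ as negative definite. If $B$ is negative definite and $0\le G\le B$, then $G$ is negative definite, and $G^2<0$ unless $G=0$.

\item
An $\R$-divisor $D$ is \emph{$f$-pseudo-effective} if its numerical class over $Y$ is a limit of classes of effective $\R$-divisors $D_n$. In particular, $D_nC\to DC$ for every $f$-exceptional prime divisor $C$.
\end{itemize}

Besides linear algebra, we use only the following standard facts.

\smallskip\noindent
(F1) If $H\ge 0$, and $C$ is an $f$-exceptional prime divisor that is not a component of $H$, then $HC\ge 0$.

\smallskip\noindent
(F2) The number of components of a negative definite $f$-exceptional divisor is bounded in terms of $f$.

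\smallskip\noindent
(F3) The set of non-negative linear combinations of finitely many vectors in $\R^r$ is closed \cite[Theorem~19.1]{Roc}.

\section{Integral Zariski decomposition on a normal surface}\label{sec:main}

\begin{definition}[cf.\ {\cite[Definition~3.2]{Eno}}]
For an $\R$-divisor $D$, we write $\cN(D)$ for the set of negative definite $f$-exceptional $\Z$-divisors $B\ge 0$ such that
\[
(D-B)C\le 0\quad\text{for every component $C$ of $B$.}
\]
This set always contains $0$. We say that $D$ is \emph{$f$-$\Z$-positive} if $\cN(D)=\{0\}$.
\end{definition}

\begin{theorem}[Integral Zariski decomposition]\label{main}
An $f$-pseudo-effective $\R$-divisor $D$ on $X$ is in exactly one way a sum $P_{\Z}+N_{\Z}$ such that

\smallskip\noindent
$(\mathrm{i})$ the $\R$-divisor $P_{\Z}$ is $f$-$\Z$-positive;

\smallskip\noindent
$(\mathrm{ii})$ $N_{\Z}$ is an effective $\Z$-divisor, possibly zero, which is $f$-exceptional and negative definite;

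\smallskip\noindent
$(\mathrm{iii})$ $P_{\Z}C\le 0$ for every component $C$ of $N_{\Z}$.
\end{theorem}

In other words, exactly one $N_{\Z}\in\cN(D)$ satisfies $\cN(D-N_{\Z})=\{0\}$. Theorem~\ref{intro} is the case where $Y$ is a point and $D$ is a $\Z$-divisor.

\subsection{Proof of Theorem~\ref{main}}

We need two lemmas.

\begin{lemma}\label{compare}
Let $D$ and $E\ge 0$ be $\R$-divisors, and let $B\in\cN(D)$. Then $B\le E$ in each of the following cases.

\smallskip\noindent
$(\mathrm{a})$ $D-E$ is nef over $B$.

\smallskip\noindent
$(\mathrm{b})$ $E$ is a $\Z$-divisor and $D-E$ is $f$-$\Z$-positive.
\end{lemma}

\begin{proof}
Write $B-E=G-H$, where $G,H\ge 0$ share no component. Then $G\le B$, so $G$ is $f$-exceptional and negative definite. By (F1), every component $C$ of $G$ satisfies
\[
(D-E-G)C=(D-B)C-HC\le 0.
\]
In case (a), this gives $G^2\ge (D-E)G\ge 0$. In case (b), it gives $G\in\cN(D-E)=\{0\}$. In both cases $G=0$.
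\end{proof}

\begin{lemma}\label{local}
Let $D$ be an $f$-pseudo-effective $\R$-divisor and $A\ge 0$ an $f$-exceptional divisor. Then $D-E$ is nef over $A$ for some negative definite $f$-exceptional $\R$-divisor $E\ge 0$.
\end{lemma}

\begin{proof}
Let $C_1,\dots,C_r$ be the components of $A$. Let $K\subset\R^r$ be the convex cone generated by the rows of the matrix $(C_iC_j)$ and the standard basis vectors. For an $\R$-divisor $L$, the vector $(LC_j)_j$ lies in $K$ if and only if $L-\sum x_iC_i$ is nef over $A$ for some $x_i\ge 0$. By (F1), this holds for every effective $L$, with $x_i$ the coefficient of $C_i$ in $L$. Since $K$ is closed by (F3), it also holds for $L=D$.

Among the divisors $E=\sum x_iC_i\ge 0$ with $D-E$ nef over $A$, take one with the fewest components. Suppose that $E$ is not negative definite. Then its intersection matrix has an eigenvalue $\lambda\ge 0$. Thus there is a non-zero $V=\sum v_iC_i$, supported on $E$, with $VC_i=\lambda v_i$ for every component $C_i$ of $E$. Write $V=Z-W$, where $Z,W\ge 0$ share no component. Replacing $V$ by $-V$ if necessary, we have $Z\neq 0$.

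By (F1), $ZC_i=\lambda v_i+WC_i\ge 0$ if $C_i$ is a component of $Z$, and $ZC_i\ge 0$ if it is not. Hence $D-(E-tZ)$ is nef over $A$ for all $t\ge 0$. For the largest $t$ with $E-tZ\ge 0$, the divisor $E-tZ$ has fewer components than $E$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Uniqueness.} If $N_{\Z}$ and $N'_{\Z}$ both give decompositions, then $N_{\Z}\le N'_{\Z}\le N_{\Z}$ by Lemma~\ref{compare}~(b).

\smallskip\noindent
\emph{Existence.} By (F2), we can choose $A\in\cN(D)$ with as many components as possible. Every $A'\in\cN(D)$ with $A'\ge A$ has the same components as $A$. By Lemma~\ref{compare}~(a), all such $A'$ lie below the divisor that Lemma~\ref{local} provides for $A$, so they are finite in number. Hence $\cN(D)$ has a maximal element $N_{\Z}$.

Let $B\in\cN(D-N_{\Z})$. We must show that $B=0$. By Lemma~\ref{local}, there is a negative definite $E\ge 0$ with $D-E$ nef over $N_{\Z}+B$. Lemma~\ref{compare}~(a) gives $N_{\Z}\le E$. We can therefore apply it again, with $D-N_{\Z}$ and $E-N_{\Z}$ in place of $D$ and $E$, and obtain $B\le E-N_{\Z}$. Thus $N_{\Z}+B\le E$, and $N_{\Z}+B$ is negative definite. Moreover,
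\[
(D-N_{\Z}-B)C\le 0\quad\text{for every component $C$ of $N_{\Z}+B$.}
\]
For components of $B$ this holds by the choice of $B$, and for the others we have $(D-N_{\Z})C\le 0\le BC$ by (F1). So $N_{\Z}+B\in\cN(D)$, and maximality forces $B=0$.
\end{proof}

\begin{remark}
(1) By Lemma~\ref{compare}~(b), $N_{\Z}$ is both the greatest element of $\cN(D)$ and the least effective $\Z$-divisor $E$ for which $D-E$ is $f$-$\Z$-positive. The second description resembles the least action principle for sandpiles \cite{FLP}. Lemma~\ref{compare}~(a) recovers the inequality $N_{\Z}\le N$ of \cite{Eno}, where $N$ is the classical negative part.

\smallskip\noindent
(2) The proof of uniqueness applies to every $\R$-divisor $D$, but existence can fail without pseudo-effectivity (compare \cite[Remark~3.11]{Eno}). Let $f$ be a ruling of a smooth complex projective surface with a fiber $C_1+C_2$ consisting of two $(-1)$-curves, and let $D=K_X$. In any decomposition, $P_{\Z}$ would be a $\Z$-divisor with $P_{\Z}(C_1+C_2)=-2$. Then $P_{\Z}C_i\le -1=C_i^2$ for some $i$, so $C_i\in\cN(P_{\Z})$, contrary to (i).
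\end{remark}

\appendix

\section{Intersection theory on a normal surface}\label{sec:app}

Facts (F1) and (F2) belong to the foundations of intersection theory on surfaces. We recall how they reduce to the regular case.

Let $\pi\colon X'\to X$ be a resolution \cite{Lip}. The curves contracted by $\pi$ have a negative definite intersection matrix. Following Mumford \cite{Mum}, one defines $\pi^*D$ by adding to the proper transform $\widehat{D}$ the unique combination of these curves that makes the sum orthogonal to all of them. One then puts $DB:=\pi^*D\cdot\pi^*B$.

For (F1), let $H\ge 0$ and write $\pi^*H=U-G$, where $U,G\ge 0$ share no component. Then $G$ is contracted by $\pi$. Each connected part $G_0$ of $G$ would satisfy $G_0^2=UG_0\ge 0$, so $G=0$. Thus $\pi^*H$ is effective. If $C$ is not a component of $H$, then $\widehat{C}$ is not a component of $\pi^*H$, and $HC=\pi^*H\cdot\widehat{C}\ge 0$.

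For (F2), let $C_1,\dots,C_r$ be the components of a negative definite $f$-exceptional divisor. The divisors $\pi^*C_i$ have a non-singular intersection matrix, so they are linearly independent in the space $N^1(X'/Y)$ of numerical classes over $Y$. In the algebraic case, this space has finite dimension by the theorem of the base \cite[Chapter~IV]{Kle}. In the analytic case, take $X'$ inside a resolution $\overline{X}'$ of $\overline{X}$. The $\pi^*C_i$ are then independent in the image of $H_2(X',\R)\to H_2(\overline{X}',\R)$, which has finite dimension because $X'$ is relatively compact in the manifold $\overline{X}'$.

\end{document}
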